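# A short proof of partial-data uniqueness for time-dependent potentials on CTA manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Saksala and Yan proved that partial Cauchy data for the wave equation determine a time-dependent potential on a conformally transversally anisotropic (CTA) manifold. They assume that the potentials are continuous and agree on the boundary, and that attenuated geodesic ray transforms on the transversal manifold are injective. We give a short elementary proof that needs none of these three assumptions. It uses an energy inequality, one explicit approximate solution, and the Weierstrass approximation theorem.

## 1. The result

Let $(M_0,g_0)$ be a smooth compact connected Riemannian manifold of dimension $n-1\ge2$ with nonempty boundary, and put $N=M_0^{\rm int}$. Let $M\subset\mathbb R\times N$ be a compact $n$-dimensional submanifold with smooth boundary, with metric
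$$g=c\,(dx_1^2\oplus g_0),\qquad c>0\text{ smooth}.$$
Fix $T>0$ and write $Q=(0,T)\times M^{\rm int}$ and $\Sigma=(0,T)\times\partial M$. Let $\nu$ be the outward unit normal of $M$. Choose open sets $U',V'\subset\partial M$ with
$$U'\supset\{\partial_\nu x_1\ge0\},\qquad V'\supset\{\partial_\nu x_1\le0\},$$
and put $U=(0,T)\times U'$ and $V=(0,T)\times V'$. The partial Cauchy data of a potential $q$ are
$$
\begin{aligned}
\mathcal C_q=\big\{(u|_U,\,u|_{t=T},\,\partial_tu|_{t=0},\,\partial_\nu u|_V):\ &u\in L^2(Q),\ (c^{-1}\partial_t^2-\Delta_g+q)u=0,\\
&u|_{t=0}=0,\ \operatorname{supp}u|_\Sigma\subset U\big\}.
\end{aligned}
$$
Supports are taken relative to $\Sigma$. Traces have their usual weak meaning, recalled in the appendix.

**Theorem.** *Let $q_1,q_2\in L^\infty(Q)$ be real or complex valued. If $\mathcal C_{q_1}=\mathcal C_{q_2}$, then $q_1=q_2$ almost everywhere in $Q$.*

### Previous results

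Kian [2] proved this for Euclidean domains. Kian and Oksanen [4] proved it when $M_0$ is simple. For non-simple $M_0$, the best result I know is that of Liu, Saksala and Yan [8, main theorem], who assume in addition that:

1. the attenuated geodesic ray transform on $M_0$ is injective for all small attenuations;
2. $q_1,q_2\in C(\overline Q)$;
3. $q_1=q_2$ on $\partial Q$.

I know of no other proof of their theorem. Their companion paper [7] also recovers a damping term, but uses Dirichlet data on all of $\Sigma$. The parabolic analogues from 2026 [6, 12] retain a ray transform hypothesis.

### What is new

The Theorem contains the main theorem of [8] and removes assumptions 1–3. Connectedness of $M_0$ is only a convention: the proof works whenever every component has nonempty boundary, and assumption 1 forces this.

Each main step of [8] is replaced by a more elementary one.

| In [8] | Here |
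|---|---|
| Interior and boundary Carleman estimates | The energy inequality with a weight (Lemma 2) |
| A Hahn–Banach construction to impose the boundary conditions | The explicit formula (6) |
| Gaussian beams, their gluing at self-intersections, and their concentration | Polar coordinates in one small ball |
| Assumed injectivity of a ray transform, then Paley–Wiener | An induction on moments |

The idea is to use light rays that make a small angle $\alpha$ with the $x_1$-axis. In time $T$ such a ray travels only a distance $T|\sin\alpha|$ in $M_0$, so the global geometry of $M_0$ plays no role. With a real exponential in place of an oscillating one, the reflected waves become negligible boundary layers.

Several ingredients have precedents. Real exponentials with transported amplitudes were used in the Euclidean case in [3]. Reflection at $t=0$ appears in [4]. Cancelling boundary values by an exponentially smaller reflected wave goes back to the elliptic work of Kenig, Sjöstrand and Uhlmann [1]. Pairs of solutions with lateral supports in $U$ and $V$ are used in [12], and related weighted estimates in [9]. The moment argument adapts Strichartz's proof of the local support theorem for the Radon transform [11]. That a product structure can force injectivity of the X-ray transform was shown by Salo [10].

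No result of these papers is needed below. Beyond textbook material, we use only the classical well-posedness of the Dirichlet problem for the wave equation.

## 2. Preliminaries

### Reduction to $c=1$

From now on $\Delta$, $\nabla$, $\nu$ and all measures refer to the product metric $dx_1^2\oplus g_0$, and $\Box=\partial_t^2-\Delta$. Put $\mu=c^{(n-2)/4}$. Since $\Delta_gu=c^{-n/2}\operatorname{div}(\mu^2\nabla u)$,
$$c\mu\,(c^{-1}\partial_t^2-\Delta_g+q)u=\big(\Box+cq+\mu^{-1}\Delta\mu\big)(\mu u).$$
The data determine $u|_\Sigma$, because it is supported in $U$. They therefore determine the corresponding data of $\mu u$, by a rule independent of $q$. The sign of $\partial_\nu x_1$ is unchanged, and $q_1-q_2$ is multiplied by $c>0$. So we may assume $c=1$.

### The forward problem

Let
$$\mathcal E=\{w\in C([0,T];H^1_0(M))\cap C^1([0,T];L^2(M)):\ w(0)=w_t(0)=0,\ \Box w\in L^2(Q)\}.$$
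We use two standard facts.

**(W1)** The map $\Box:\mathcal E\to L^2(Q)$ is bijective, and
$$\sup_t\big(\|w(t)\|_{H^1}+\|w_t(t)\|_{L^2}\big)+\|\partial_\nu w\|_{L^2(\Sigma)}\le C\|\Box w\|_{L^2(Q)}.$$
If $\Box w\in C_c^\infty(Q)$, then $w\in C^\infty(\overline Q)$. See [5, §2].

**(W2)** If $w,\Box w\in L^2(Q)$ and the traces $w|_\Sigma$, $w|_{t=0}$, $w_t|_{t=0}$ vanish, then $w\in\mathcal E$. This is uniqueness for the forward problem in $L^2$. A proof is included in the appendix.

By (W1), smooth elements are dense in $\mathcal E$ for all the norms displayed there. This justifies the integrations by parts below.

Assume from now on that $\mathcal C_{q_1}=\mathcal C_{q_2}$, and put $f=q_1-q_2$.

**Lemma 1.** *Suppose that $u,v\in H^1(Q)$ satisfy*
$$
\begin{aligned}
(\Box+q_2)u&=0,& u|_{t=0}&=0,&\operatorname{supp}u|_\Sigma&\subset U,\\
(\Box+q_1)v&=0,& v|_{t=T}&=0,&\operatorname{supp}v|_\Sigma&\subset V.
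\end{aligned}
$$
*Then $\int_Q fuv=0$.*

*Proof.* Let $\tilde u$ be a solution for $q_1$ with the same data as $u$, and put $w=u-\tilde u$. Then $(\Box+q_1)w=fu$, and $w\in\mathcal E$ by (W2). Also $w(T)=0$, and $\partial_\nu w=0$ on $V$. Integration by parts gives
$$\int_Qfuv=\int_Q\big(-w_tv_t+\langle\nabla w,\nabla v\rangle+q_1wv\big)+\int_Mw_t(T)v(T)-\int_\Sigma(\partial_\nu w)v,$$
with all pairings bilinear. The first term on the right vanishes because $w\in H^1_0(Q)$ and $(\Box+q_1)v=0$. The second vanishes because $v(T)=0$. The third vanishes because $v|_\Sigma$ is supported in $V$. ∎

## 3. Exponential solutions

Let $\psi\in C^\infty(M)$ be real with $|\nabla\psi|\le1$. For $\sigma\ge1$ put
$$\Phi=t+\psi(x),\qquad\|w\|_\sigma=\|e^{-\sigma\Phi}w\|_{L^2(Q)}.$$

**Lemma 2.** *Let $q\in L^\infty(Q)$ and $\sigma\ge4T\|q\|_\infty$. For every $F\in L^2(Q)$ there is $w\in\mathcal E$ with*
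$$(\Box+q)w=F,\qquad\|w\|_\sigma\le\frac{4T}{\sigma}\|F\|_\sigma.$$

*Proof.* For smooth $w\in\mathcal E$ let $E(t)=\int_Me^{-2\sigma\Phi}(|w_t|^2+|\nabla w|^2)$. Since $w_t=0$ on $\Sigma$,
$$E'=2\operatorname{Re}\int_Me^{-2\sigma\Phi}\,\overline{w_t}\,\Box w-2\sigma\int_Me^{-2\sigma\Phi}\Big(|w_t|^2+|\nabla w|^2-2\operatorname{Re}\big(\overline{w_t}\langle\nabla\psi,\nabla w\rangle\big)\Big).$$
The last integrand is nonnegative because $|\nabla\psi|\le1$. As $E(0)=0$, we get $E(t)\le2\|w_t\|_\sigma\|\Box w\|_\sigma$ for all $t$. Integrating in $t$ gives
$$\|w_t\|_\sigma\le2T\|\Box w\|_\sigma.\tag{1}$$
Since $w(0)=0$, we also have
$$0\le\int_Q\partial_t\big(e^{-2\sigma\Phi}|w|^2\big)\le-2\sigma\|w\|_\sigma^2+2\|w\|_\sigma\|w_t\|_\sigma.\tag{2}$$
By (1), (2) and density, the operator $\Box^{-1}$ from (W1) has norm at most $2T/\sigma$ for $\|\cdot\|_\sigma$. So $q\Box^{-1}$ has norm at most $1/2$, and we can take $w=\Box^{-1}(1+q\Box^{-1})^{-1}F$. ∎

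For smooth functions $\Theta$ and $b$,
$$e^{-\sigma\Theta}(\Box+q)(e^{\sigma\Theta}b)=\sigma^2\big(\Theta_t^2-|\nabla\Theta|^2\big)b+\sigma\big(2\Theta_tb_t-2\langle\nabla\Theta,\nabla b\rangle+(\Box\Theta)b\big)+(\Box+q)b.\tag{3}$$
Call $a\in C^\infty(\overline Q)$ an *amplitude for $\psi$* if
$$|\nabla\psi|=1\ \text{ on }\operatorname{supp}a,\qquad 2a_t-2\langle\nabla\psi,\nabla a\rangle-(\Delta\psi)a=0.\tag{4}$$
For $\Theta=\Phi$ and $b=a$, the first two terms on the right of (3) then vanish.

**Lemma 3.** *Suppose that $\partial_\nu\psi<0$ on $\partial M\setminus U'$. Let $a$ be an amplitude for $\psi$, and let $q\in L^\infty(Q)$. For large $\sigma$ there are $u_\sigma\in H^1(Q)$ with*
$$(\Box+q)u_\sigma=0,\qquad u_\sigma|_{t=0}=0,\qquad\operatorname{supp}u_\sigma|_\Sigma\subset U,$$
*such that $e^{-\sigma\Phi}u_\sigma\to a$ in $L^2(Q)$ as $\sigma\to\infty$.*

*Proof.* Let $\rho\in C^\infty(M)$ be positive in $M^{\rm int}$ and equal to the distance to $\partial M$ near $\partial M$. Put
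$$\kappa=2\langle\nabla\psi,\nabla\rho\rangle,\qquad\ell=\kappa\rho.$$
On $\partial M$ we have $\nabla\rho=-\nu$, so $\kappa=-2\partial_\nu\psi$ is positive on the compact set $\partial M\setminus U'$. Choose $\chi\in C^\infty(M)$ equal to $1$ near that set and supported in $\{\kappa>0\}$.

On $\partial M$, the vector $\nabla(\psi-\ell)=\nabla\psi-2(\partial_\nu\psi)\nu$ is the mirror image of $\nabla\psi$, so it has the same length. Since $\kappa$ has a positive lower bound on $\operatorname{supp}\chi$, it follows that
$$\big||\nabla(\psi-\ell)|^2-|\nabla\psi|^2\big|\le C\rho\le C'\ell\qquad\text{on }\operatorname{supp}\chi.\tag{5}$$

Define
$$G_\sigma=e^{\sigma\Phi}\,a\,\big(1-e^{-2\sigma t}\big)\big(1-\chi e^{-\sigma\ell}\big).\tag{6}$$
This smooth function vanishes at $t=0$. Its lateral trace is supported in $U$, because $\ell=0$ on $\partial M$. We claim that
$$\sigma^{-1}\|(\Box+q)G_\sigma\|_\sigma\to0.\tag{7}$$

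Expand the product (6). The term $e^{\sigma\Phi}a$ contributes $O(\sigma^{-1})$ to (7), by (3) and (4). The other three terms have the form $e^{\sigma(\Phi-m)}b$, where
$$(m,b)=(2t,\,-a),\qquad(\ell,\,-\chi a),\qquad(2t+\ell,\,\chi a).$$
In each case, (4) and (5) show that on $Q\cap\operatorname{supp}b$,
$$m>0,\qquad\partial_t(\Phi-m)=\pm1,\qquad\big||\nabla(\Phi-m)|^2-1\big|\le Cm.$$
Applying (3) with $\Theta=\Phi-m$, we obtain
$$\sigma^{-1}e^{-\sigma\Phi}\,\big|(\Box+q)(e^{\sigma(\Phi-m)}b)\big|\le C(1+\sigma m)e^{-\sigma m}\,\mathbf 1_{\operatorname{supp}b}.$$
The right side is uniformly bounded and tends to $0$ at every point of $Q$. Dominated convergence proves (7).

By Lemma 2 and (7), there are $w_\sigma\in\mathcal E$ with $(\Box+q)w_\sigma=(\Box+q)G_\sigma$ and $\|w_\sigma\|_\sigma\to0$. Also $e^{-\sigma\Phi}G_\sigma\to a$ in $L^2(Q)$, again by dominated convergence. Take $u_\sigma=G_\sigma-w_\sigma$. ∎

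**Corollary 4.** *Suppose that*
$$|\nabla\psi|\le1,\qquad\partial_\nu\psi<0\ \text{ on }\partial M\setminus U',\qquad\partial_\nu\psi>0\ \text{ on }\partial M\setminus V'.\tag{8}$$
*Then $\int_Qfa\tilde a=0$ for any two amplitudes $a,\tilde a$ for $\psi$.*

*Proof.* Take $u_\sigma$ from Lemma 3, for the potential $q_2$ and the amplitude $a$.

By (4), $\tilde a(T-t,x)$ is an amplitude for $-\psi$. Apply Lemma 3 to it, with $-\psi$, $V'$ and $q_1(T-t,x)$ in place of $\psi$, $U'$ and $q$. Call the resulting solution $\hat u_\sigma$, and put $v_\sigma(t,x)=e^{-\sigma T}\hat u_\sigma(T-t,x)$.

Then $u_\sigma,v_\sigma$ satisfy the hypotheses of Lemma 1, and $e^{\sigma\Phi}v_\sigma\to\tilde a$ in $L^2(Q)$. Hence $0=\int_Qfu_\sigma v_\sigma\to\int_Qfa\tilde a$. ∎

## 4. Proof of the Theorem

Extend $f$ by zero to $(0,T)\times\mathbb R\times N$. Let $Z$ be the set of points of $N$ that have a neighbourhood $W$ with $f=0$ almost everywhere on $(0,T)\times\mathbb R\times W$. We must show that $Z=N$.

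**Claim.** *If $p\in Z$ and $\exp_p$ maps the open ball of radius $R$ diffeomorphically onto $B\subset N$, then $B\subset Z$.*

The Claim implies the Theorem. Indeed, $Z$ is open. It is nonempty because the projection of $M$ to $N$ is compact, while $N$ is not. Every point $y\in N$ lies in a normal ball about $p$ for all $p$ sufficiently close to $y$, so the Claim shows that $Z$ is closed. Since $N$ is connected, $Z=N$.

We prove the Claim in two steps.

**Step 1: rays at a small angle.** Use polar normal coordinates $(r,\omega)\in(0,R)\times S^{n-2}$ on $B\setminus\{p\}$, and write the volume element as $J\,dr\,d\omega$. Then $\nabla r=\partial_r$, $|\nabla r|=1$ and $\Delta r=J^{-1}\partial_rJ$.

Let $D=\mathbb R\times(0,R)\times S^{n-2}$. Fix $b\in C_c^\infty(D)$, and choose $\tilde b\in C_c^\infty(D)$ equal to $1$ on $\operatorname{supp}b$. Choose a function $h$ with $h'\in C_c^\infty(0,R)$ and $0\le h'\le1$, such that $h'=1$ on an open interval $I$ containing all $r$-values of $\operatorname{supp}\tilde b$. Since $h$ is constant near both ends of $(0,R)$, the function $h(r)$ extends smoothly to $N$, constant outside $B$. Put
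$$\psi=x_1\cos\alpha+h(r)\sin\alpha.$$
Then $|\nabla\psi|^2=\cos^2\alpha+h'(r)^2\sin^2\alpha\le1$. The strict inequalities in (8) hold at $\alpha=0$ by the choice of $U'$ and $V'$. By compactness they hold for small $|\alpha|$.

Define
$$a=J^{-1/2}\,b(x_1+t\cos\alpha,\ r+t\sin\alpha,\ \omega),$$
and define $\tilde a$ in the same way from $\tilde b$. For small $|\alpha|$ and $0\le t\le T$, both functions are supported in $\{r\in I\}$, and we extend them by zero. On $\{r\in I\}$ we have $|\nabla\psi|=1$, and the transport equation in (4) reads
$$(\partial_t-\cos\alpha\,\partial_{x_1}-\sin\alpha\,\partial_r)(J^{1/2}a)=0.$$
So $a$ and $\tilde a$ are amplitudes for $\psi$.

Apply Corollary 4. The factor $J^{-1}$ in $a\tilde a$ cancels the volume density, and $b\tilde b=b$. Substituting $z=x_1+t$ and writing $F(t,z,r,\omega)=f(t,z-t,r,\omega)$, we get
$$\int_0^T\!\!\int_DF(t,z,r,\omega)\;b\big(z+t(\cos\alpha-1),\ r+t\sin\alpha,\ \omega\big)\,dz\,dr\,d\omega\,dt=0.\tag{9}$$
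This holds for every $b\in C_c^\infty(D)$ and all $\alpha$ in a neighbourhood of $0$ that may depend on $b$.

**Step 2: moments.** We show by induction on $k\ge0$ that the bounded functions
$$m_k(z,r,\omega)=\int_0^Tt^kF(t,z,r,\omega)\,dt$$
vanish almost everywhere on $D$. Setting $\alpha=0$ in (9) gives $m_0=0$.

Let $k\ge1$, and suppose that $m_j=0$ for $j<k$. By Taylor's formula, the shifted function $b$ in (9) equals
$$\sum_{j=0}^k\frac{t^j}{j!}\big((\cos\alpha-1)\partial_z+\sin\alpha\,\partial_r\big)^jb+O(|\alpha|^{k+1}).$$
The operator in parentheses is $\alpha\,\partial_r+O(\alpha^2)$. So the $k$-th derivative in $\alpha$ at $\alpha=0$ has the form
$$t^k\,\partial_r^kb+\sum_{j<k}t^j\,b_{jk},\qquad b_{jk}\in C_c^\infty(D).$$
Differentiate (9) $k$ times at $\alpha=0$. All derivatives fall on $b$, so no regularity of $F$ is needed. The terms with $j<k$ vanish by the induction hypothesis, leaving
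$$\int_Dm_k\,\partial_r^kb\;dz\,dr\,d\omega=0\qquad\text{for all }b\in C_c^\infty(D).$$
Thus $\partial_r^km_k=0$ as a distribution on $D$. Since $p\in Z$, we also have $m_k=0$ for small $r$. A distribution on $D$ that is independent of $r$ and vanishes for small $r$ is zero. Applying this in turn to $\partial_r^{k-1}m_k,\dots,m_k$ gives $m_k=0$, which completes the induction.

Hence, for almost every $(z,r,\omega)$, the bounded function $F(\cdot,z,r,\omega)$ is orthogonal to all polynomials on $(0,T)$. By the Weierstrass theorem it vanishes almost everywhere. Therefore $f=0$ almost everywhere on $(0,T)\times\mathbb R\times B$. This proves the Claim and the Theorem. ∎

## Appendix: weak traces and (W2)

This material is standard; see [2] and [4, §3]. It is included only because $\mathcal C_q$ is defined using $L^2$ solutions.

Let $w,\Box w\in L^2(Q)$. For $\zeta\in C_c^\infty(0,T)$, the function $w_\zeta=\int\zeta w\,dt$ satisfies $w_\zeta,\Delta w_\zeta\in L^2(M)$. It therefore has Dirichlet and Neumann traces, defined by Green's formula. These define $w|_\Sigma$ and $\partial_\nu w|_\Sigma$. For $\phi\in C_c^\infty(M^{\rm int})$, the function $t\mapsto\int_Mw\phi$ lies in $H^2(0,T)$. This defines $w$ and $w_t$ at $t=0$ and $t=T$.

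To prove (W2), subtract an element of $\mathcal E$ using (W1), so that $\Box w=0$. Let $(\phi_j)$ be a real orthonormal basis of Dirichlet eigenfunctions, with $-\Delta\phi_j=\lambda_j^2\phi_j$ and $\lambda_j>0$. Since $w|_\Sigma=0$, the coefficient $w_j(t)=\int_Mw\phi_j$ solves $w_j''+\lambda_j^2w_j=0$. Thus
$$w_j(t)=A_j\cos\lambda_jt+B_j\sin\lambda_jt.$$
Because $w\in L^2(Q)$ and $\lambda_j\to\infty$, we have $\sum_j(|A_j|^2+|B_j|^2)<\infty$. Hence $w\in C([0,T];L^2)\cap C^1([0,T];H^{-1})$, with $w(0)=\sum A_j\phi_j$ and $w_t(0)=\sum\lambda_jB_j\phi_j$. Both vanish when tested against $C_c^\infty(M^{\rm int})$, which is dense in $L^2(M)$ and in $H_0^1(M)$. So all $A_j$ and $B_j$ are zero, and $w=0$. ∎
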